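\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pn}{\mathcal{P}([n])}
\newcommand{\OR}{\mathrm{OR}}

\begin{document}

\title{A short proof of the Ellis--Lifshitz theorem on unions of intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a family of sets \emph{intersecting} if no two of its members are disjoint. Erd\H{o}s asked how many $k$-subsets of an $n$-set can be covered by $r$ intersecting families. Ellis and Lifshitz showed that for $n\ge 2k+C(r)k^{2/3}$ the answer is $\binom{n}{k}-\binom{n-r}{k}$, attained only by the family of all $k$-sets meeting a given $r$-set. We give a short, elementary proof of their theorem. It works whenever $n\ge 2k+10r^{1/3}n^{2/3}$, so it also allows $r$ to grow linearly with $n$ when $k/n$ is bounded away from $1/2$. The main tools are the Kruskal--Katona theorem and Harris's inequality.
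\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, write $\pn$ for its power set, and write $\binom{[n]}{k}$ for the collection of its $k$-element subsets. Throughout, $n$, $k$ and $r$ are positive integers. We call $\F\subset\pn$ \emph{intersecting} if $A\cap B\ne\emptyset$ whenever $A,B\in\F$. The starting point of the subject is the following bound from \cite{EKR}.

\begin{thm}[Erd\H{o}s--Ko--Rado, 1961]\label{thm:ekr}
If $n>2k$, then every intersecting subfamily of $\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ members.
\end{thm}

In 1973 Erd\H{o}s \cite{erdos} asked for the corresponding bound for a union of $r$ intersecting families. The natural candidate for an extremal family is
\[
\OR_R:=\Big\{S\in\binom{[n]}{k}:\ S\cap R\neq\emptyset\Big\},\qquad R\in\binom{[n]}{r},
\]
which has $\binom nk-\binom{n-r}{k}$ members. For $r=2$, Frankl and F\"uredi \cite{FF} proved that it is optimal when $n>\frac12(3+\sqrt5)k$. They also showed that it is not optimal when $k$ is large and $n-2k$ is a small multiple of $\sqrt k$. Ellis and Lifshitz \cite{EL} narrowed this gap considerably, for every fixed $r$.

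\begin{thm}[Ellis--Lifshitz, 2016]\label{thm:el}
For every $r\ge2$ there is $C=C(r)\in\mathbb N$ with the following property. If $n\ge 2k+Ck^{2/3}$ and $\F\subset\binom{[n]}{k}$ is a union of at most $r$ intersecting families, then $|\F|\le\binom nk-\binom{n-r}{k}$, with equality only if $\F=\OR_R$ for some $R\in\binom{[n]}{r}$.
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:el}. We prove it in the following form, which is uniform in $r$.

\begin{thm}\label{thm:main}
Let $n\ge 2k+10r^{1/3}n^{2/3}$, and let $\F_1,\ldots,\F_r\subset\binom{[n]}{k}$ be intersecting families, possibly empty. Then their union $\F$ satisfies $|\F|\le\binom nk-\binom{n-r}{k}$, with equality only if $\F=\OR_R$ for some $R\in\binom{[n]}{r}$.
\end{thm}

This gives Theorem \ref{thm:el} with $C=9000r$. Indeed, if $d:=n-2k\ge Ck^{2/3}$, then $d^3\ge Ck^2$ and $d\ge C$. Since $n\le3\max\{k,d\}$, we get
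\[
d^3\ge C\max\{k,d\}^2\ge Cn^2/9=1000rn^2,
\]
which is the hypothesis of Theorem \ref{thm:main}.

Two other results on Erd\H{o}s's question allow $r$ to be large. A union of $r$ intersecting families has no $r+1$ pairwise disjoint members, so Frankl's theorem on the Erd\H{o}s matching conjecture \cite{frankl-emc} gives the same bound when $n\ge(2r+1)k-r$. Inozemtsev and Kupavskii \cite{IK} obtained it when $n>(2+\eta)k^2+r$, for fixed $\eta>0$ and large $n$. By comparison, Theorem \ref{thm:main} covers all $k\le(\frac12-\eta)n$ and $r\le\eta^3n/125$. We do not improve the exponent $2/3$, which Ellis and Lifshitz conjecture can be lowered to $1/2$.

\subsection*{Our proof techniques}
As in \cite{EL}, there are two stages: an approximate description of the families $\F_i$, and a local argument that makes the description exact. The first stage is the following statement.

\begin{thm}\label{thm:stability}
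Let $n\ge2k+r$, and let $\F_1,\ldots,\F_r\subset\binom{[n]}{k}$ be intersecting families whose union has at least $\binom nk-\binom{n-r}{k}$ members. Then for each $i\in[r]$ there is $j_i\in[n]$ such that
\[
|\{S\in\F_i:\ j_i\notin S\}|\le 8^rn^2\exp\Big(-\frac{(n-2k)^2}{8n}\Big)\binom{n-1}{k}.
\]
\end{thm}

Ellis and Lifshitz reach a statement of this kind by studying the union first. They bound the total influence of its up-closure using Russo's lemma, apply a stability theorem for the biased edge-isoperimetric inequality \cite{EKL-iso}, and then transfer the resulting structure to the individual families. They treat large $n/k$ separately, using \cite{frankl-emc}.

We study the individual families from the start. Take a random subset of $[n]$ whose expected size is halfway between $k$ and $n/2$. By the Kruskal--Katona theorem, the probability that it contains no member of any $\F_i$ exceeds the value for $\OR_R$ by at most an exponentially small amount. By Harris's inequality, this forces the up-closure of \emph{each} $\F_i$ to be almost as large as Theorem \ref{thm:ekr} permits. As the error is exponentially small, we can afford to lose powers of $n$, and so a very crude stability version of Theorem \ref{thm:ekr} is enough. That version follows in a few lines from an inequality for shadows (Lemma \ref{lem:shadow}), and the same inequality carries out the second stage. No influences, edge-isoperimetric inequalities or results on matchings are needed.

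Several ingredients come from earlier work. The passage to the up-closure by means of the Kruskal--Katona theorem and a tail bound, with this choice of random set, is taken from \cite{EL}; see also \cite{EKL-stab}. So is the idea of finishing by weighing the exceptional members of $\F_i$ against the sets they exclude. The use of a correlation inequality for unions of intersecting families is due to Kleitman \cite{kleitman}, and also appears in \cite{EL}. Lemma \ref{lem:shadow} is a routine consequence of the Kruskal--Katona theorem, in the spirit of \cite{BT}. The shadow argument in Lemma \ref{lem:crude} goes back to Daykin \cite{daykin} and Frankl \cite{frankl87}, and other stability versions of Theorem \ref{thm:ekr} valid for all $n>2k$ can be found in \cite{keevash,KZ}. What is new here is the way these ingredients are combined.

\section{Definitions, notation and tools}

\subsection*{Definitions and notation}
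For $\G\subset\pn$, let $\G^{(l)}$ be the family of $l$-element members of $\G$, and let $\G^{\uparrow}$ be the \emph{up-closure} of $\G$, consisting of all subsets of $[n]$ that contain a member of $\G$. If $\G$ is intersecting, so is $\G^\uparrow$. A \emph{down-set} is a family closed under taking subsets. The \emph{$b$-shadow} $\partial_b\G$ consists of all $b$-element sets contained in a member of $\G$. The \emph{diversity} of $\G$ is
\[
\gamma(\G):=\min_{j\in[n]}|\{S\in\G:\ j\notin S\}|.
\]

For $0<p<1$, let $X$ be a random subset of $[n]$ containing each element independently with probability $p$, and put $\mu_p(\G):=\Pr[X\in\G]$. Conditioning on $|X|$ gives
\begin{equation}\label{eq:layers}
\mu_p(\G)=\sum_{l=0}^n\Pr[|X|=l]\,\frac{|\G^{(l)}|}{\binom nl}.
\end{equation}

For an integer $a\ge1$, the polynomial $\binom xa=x(x-1)\cdots(x-a+1)/a!$ is strictly increasing for real $x\ge a$. Hence every positive integer equals $\binom xa$ for a unique real $x\ge a$.

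\subsection*{Tools}
Apart from Theorem \ref{thm:ekr}, we use four textbook facts. The first is the Kruskal--Katona theorem \cite{kruskal,katona}, in the form given by Lov\'asz \cite[Problem 13.31(b)]{lovasz}.

\begin{thm}[Kruskal--Katona]\label{thm:kk}
Let $a>b\ge0$ be integers. If $\A$ is a family of $a$-element sets and $|\A|=\binom xa$ with $x\ge a$ real, then $|\partial_b\A|\ge\binom xb$.
\end{thm}

The second is the local LYM inequality, which follows by double counting.

\begin{lem}[Local LYM]\label{lem:lym}
Let $k\le l\le m$, and let $\A$ be a family of $\beta\binom mk$ subsets of size $k$ of an $m$-element set. Then at least $\beta\binom ml$ of its $l$-element subsets contain a member of $\A$.
\end{lem}

The last two are the inequalities of Harris \cite{harris} and Hoeffding \cite{hoeffding}.

\begin{lem}[Harris]\label{lem:harris}
If $\U_1,\ldots,\U_r\subset\pn$ are down-sets, then $\mu_p(\bigcap_i\U_i)\ge\prod_i\mu_p(\U_i)$.
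\end{lem}

\begin{lem}[Hoeffding]\label{lem:hoeffding}
For $X$ as above and $t>0$, we have $\Pr\big[\big||X|-pn\big|\ge t\big]\le2e^{-2t^2/n}$.
\end{lem}

\section{Proofs of the main results}

\subsection*{Small families have large shadows}

\begin{lem}\label{lem:shadow}
Let $a>b\ge0$ be integers and let $0<\alpha\le1$. If $\A$ is a family of $a$-element sets with $|\A|\le\alpha\binom{a+b}{b}$, then
\[
|\partial_b\A|\ge\alpha^{-(a-b)/a}|\A|.
\]
\end{lem}

\begin{proof}
We may assume that $\A\ne\emptyset$, so that $|\A|=\binom xa$ with $a\le x\le a+b$. The numbers $\rho_i:=(x-i)/(a+b-i)$, for $0\le i<a$, are positive and non-increasing in $i$, and their product is $\binom xa/\binom{a+b}{a}\le\alpha$. So the last $a-b$ of them have product at most $\alpha^{(a-b)/a}$. By Theorem \ref{thm:kk} and the identity $\binom{a+b}{a}=\binom{a+b}{b}$,
\[
\frac{|\A|}{|\partial_b\A|}\le\frac{\binom xa}{\binom xb}=\prod_{i=b}^{a-1}\rho_i\le\alpha^{(a-b)/a}.\qedhere
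\]
\end{proof}

\begin{lem}\label{lem:crude}
If $1\le l<n/2$ and $\G\subset\binom{[n]}{l}$ is intersecting, then
\[
|\G|\le\binom{n-1}{l-1}-\frac{\gamma(\G)}{n^2}.
\]
\end{lem}

\begin{proof}
Choose $j$ attaining $\gamma(\G)$, and let $\A:=\{[n]\setminus(S\cup\{j\}):\ S\in\G,\ j\notin S\}$. By averaging over $j$ and Theorem \ref{thm:ekr},
\[
|\A|=\gamma(\G)\le\frac{n-l}{n}\binom{n-1}{l-1}=\Big(1-\frac1n\Big)\binom{n-2}{l-1}.
\]
Lemma \ref{lem:shadow}, with $a=n-l-1$ and $b=l-1$, gives
\[
|\partial_{l-1}\A|\ge(1-1/n)^{-1/n}|\A|\ge(1+1/n^2)|\A|.
\]
For each $T\in\partial_{l-1}\A$, the $l$-set $T\cup\{j\}$ is disjoint from a member of $\G$, and so is not in $\G$. Hence $|\G|\le\binom{n-1}{l-1}-|\partial_{l-1}\A|+|\A|$, and the lemma follows.
\end{proof}

\subsection*{The approximate structure}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Put
\[
d:=n-2k,\qquad p:=\frac12-\frac{d}{4n},\qquad \epsilon:=2e^{-d^2/(8n)},\qquad \beta_i:=\frac{\gamma(\F_i)}{\binom{n-1}{k}}.
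\]
We must show that $\beta_i\le8^rn^2\epsilon/2$. Since $\beta_i\le1$, we may assume that $\epsilon\le1/(4n)$. Both $k$ and $n/2$ are at distance $d/4$ from $pn$, so by Lemma \ref{lem:hoeffding},
\begin{equation}\label{eq:window}
\Pr[k\le|X|<n/2]\ge1-\epsilon.
\end{equation}
We estimate the measure of the down-set $\U:=\pn\setminus\bigcup_i\F_i^\uparrow$ in two ways.

For the upper bound, note that $|\U^{(k)}|\le\binom{n-r}{k}$ by hypothesis. It follows that $|\U^{(l)}|\le\binom{n-r}{l}$ for all $l>k$ as well. Otherwise, $|\U^{(l)}|=\binom xl$ for some real $x\ge l$ with $x>n-r$, and Theorem \ref{thm:kk} would give $|\U^{(k)}|\ge\binom xk>\binom{n-r}{k}$. Therefore
\begin{equation}\label{eq:upper}
\mu_p(\U)\le\Pr[|X|<k]+\sum_{l=0}^{n-r}\binom{n-r}{l}p^l(1-p)^{n-l}\le\epsilon+(1-p)^r.
\end{equation}

For the lower bound, fix $i\in[r]$, and first let $k\le l<n/2$. Applying Lemma \ref{lem:lym} on the ground set $[n]\setminus\{j\}$, for each $j$, shows that the intersecting family $(\F_i^\uparrow)^{(l)}$ has diversity at least $\beta_i\binom{n-1}{l}\ge\frac12\beta_i\binom nl$. So by Lemma \ref{lem:crude},
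\[
\frac{|(\F_i^\uparrow)^{(l)}|}{\binom nl}\le\frac ln-\frac{\beta_i}{2n^2}.
\]
For all other $l$, this inequality holds after adding $1$ to the right-hand side: the left-hand side is $0$ if $l<k$, and is at most $1$ if $l\ge n/2$. Hence (\ref{eq:layers}) and (\ref{eq:window}) give
\[
\mu_p(\F_i^\uparrow)\le p-\frac{\beta_i}{2n^2}+\epsilon.
\]
Let $q:=1-p-\epsilon$, and note that $q\ge1/2$ because $\epsilon\le1/(4n)$. Apply Lemma \ref{lem:harris} to the complements of the families $\F_1^\uparrow,\ldots,\F_r^\uparrow$. For each $i\in[r]$, we obtain
\begin{equation}\label{eq:lower}
\mu_p(\U)\ge\prod_{h=1}^r\Big(q+\frac{\beta_h}{2n^2}\Big)\ge q^r+\frac{\beta_i}{2^rn^2}\ge(1-p)^r-r\epsilon+\frac{\beta_i}{2^rn^2}.
\end{equation}
Comparing (\ref{eq:upper}) with (\ref{eq:lower}) yields $\beta_i\le2^r(r+1)n^2\epsilon\le8^rn^2\epsilon/2$.
\end{proof}

\subsection*{The exact result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
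Assume that $|\F|\ge\binom nk-\binom{n-r}{k}$. It suffices to find an $r$-set $R$ with $\F\subset\OR_R$.

Put $d:=n-2k$ and $u:=d^2/n$. The hypothesis $d^3\ge1000rn^2$ implies that $d\ge u\ge1000r$ and $u^3\ge10^6n$. Using $x\le e^{x/2}$, we deduce that
\begin{equation}\label{eq:numerics}
16^rn^3\le e^{3r}(u/100)^9\le e^{0.003u+0.045u}\le e^{u/16}.
\end{equation}

Take $j_1,\ldots,j_r$ from Theorem \ref{thm:stability}, let $R$ be any $r$-subset of $[n]$ containing all of them, and set
\[
\B_i:=\{S\in\F_i:\ j_i\notin S\},\qquad \HH:=\bigcup_{i=1}^r(\F_i\setminus\B_i)\subset\OR_R.
\]
Relabel so that $\B_1$ is the largest of the $\B_i$. If $\B_1=\emptyset$, then $\F=\HH\subset\OR_R$ and we are done. So suppose that $\B_1\ne\emptyset$. We will show that $\HH$ omits more than $r|\B_1|$ members of $\OR_R$.

Since $\binom{m}{k-1}\le2\binom{m-1}{k-1}$ for $m\ge2k$, we have $\binom{n-1}{k}\le n\binom{n-2}{k-1}\le2^rn\binom{n-r-1}{k-1}$. Thus Theorem \ref{thm:stability} and (\ref{eq:numerics}) give
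\begin{equation}\label{eq:small}
|\B_1|\le16^rn^3e^{-u/8}\binom{n-r-1}{k-1}\le e^{-u/16}\binom{n-r-1}{k-1}.
\end{equation}
By the pigeonhole principle, there is $Q\subset R$ such that the family
\[
\A:=\{[n]\setminus(R\cup S):\ S\in\B_1,\ S\cap R=Q\}
\]
satisfies $2^{-r}|\B_1|\le|\A|\le|\B_1|$. Its members have size $a:=n-r-k+|Q|$. With $b:=k-1$, we have $a+b\ge n-r-1$ and $(a-b)/a\ge(d-r)/n\ge d/(2n)$. By (\ref{eq:small}), Lemma \ref{lem:shadow} applies with $\alpha=e^{-u/16}$, and gives
\begin{equation}\label{eq:expand}
|\partial_{k-1}\A|\ge\exp\Big(\frac{d^3}{32n^2}\Big)|\A|\ge e^{31r}2^{-r}|\B_1|>r|\B_1|.
\end{equation}

If $j_1,\ldots,j_r$ are distinct, let $j:=j_1$. Otherwise, pick $j\in R\setminus\{j_1,\ldots,j_r\}$. For $T\in\partial_{k-1}\A$, the $k$-set $T\cup\{j\}$ meets $R$ exactly in $\{j\}$. It could therefore belong to $\F_i\setminus\B_i$ only if $j_i=j$, that is, only if we are in the first case and $i=1$. But then $T\cup\{j\}$ is disjoint from a member of $\B_1$, so it is not in $\F_1$. Hence $T\cup\{j\}\in\OR_R\setminus\HH$ for every $T\in\partial_{k-1}\A$, and by (\ref{eq:expand}),
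\[
|\F|\le|\HH|+r|\B_1|\le|\OR_R|-|\partial_{k-1}\A|+r|\B_1|<\binom nk-\binom{n-r}{k}.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
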